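\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=20mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\R{{\mathbb R}}
\def\d{{\rm d}}

\title{A short proof of intermittency and exponential fronts for fractional stochastic heat equations with L\'evy white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shiozawa and Wang proved that, for the equation
$$\frac{\partial X}{\partial t}(t,x)=-(-\Delta)^{\alpha/2}X(t,x)+\sigma(X(t,x))\dot\Lambda(t,x)$$
on the real line, with $\alpha\in(1,2)$ and a symmetric L\'evy white noise $\dot\Lambda$, the Lyapunov exponents and the growth indices of exponential type are positive and finite. We give a short proof of this theorem. Both lower bounds follow from one observation, obtained by martingale duality: the $L^p$-norm of the solution at a point is at least twice its infimum over an earlier space-time box of fixed size. The argument also shows that the growth indices are positive for $p\in(1,2)$, a case left open by Shiozawa and Wang.
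\end{abstract}

\noindent
{\bf AMS 2020 Mathematics subject classification}: 60H15, 60G44, 60J76

\medskip\noindent
{\bf Keywords and phrases}: fractional stochastic heat equation; L\'evy white noise; Lyapunov exponent; growth index; martingale duality

\section{Introduction}

The moments of a stochastic heat equation with multiplicative noise often grow exponentially in time. For Gaussian white noise and non-local generators, this weak intermittency was established by Foondun and Khoshnevisan \cite{FK09}. Conus and Khoshnevisan \cite{CK12} measured how fast the region of large moments spreads. Chen and Dalang \cite{CD15} found that for the fractional Laplacian it spreads exponentially fast.

For L\'evy noise, moments of order $p<2$ become important, and It\^o's isometry says nothing about them. Chong and Kevei \cite{CK19} treated the Laplacian through a lower bound for Poisson integrals; see also \cite{BCL23} for linear $\sigma$. Shiozawa and Wang \cite{SW25} then treated the fractional Laplacian. The aim of this note is to give a simple proof of their main result, \cite[Theorem 1.1]{SW25}.

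\subsection{Setting}
Let $\alpha\in(1,2)$. The heat kernel $q_t(x)$ of $-(-\Delta)^{\alpha/2}$ on $\R$ is a probability density in $x$, and
\begin{equation}\label{eq:heat}
q_t(x)\asymp t^{-1/\alpha}\left(1+t^{-1/\alpha}|x|\right)^{-1-\alpha},\quad t>0,\ x\in\R
\end{equation}
(see \cite[Theorem 2.1]{BG60}). We use nothing else about it. Put $q_t=0$ for $t\le0$.

Let $\lambda\ne0$ be a symmetric L\'evy measure on $\R\setminus\{0\}$, and write $m_r=\int|z|^r\,\lambda(\d z)$. \emph{As in \cite{SW25}, our standing assumption is that}
\begin{equation}\label{eq:p0}
m_{p_0}<\infty\quad\text{for some } p_0\in[1,1+\alpha).
\end{equation}
Let $W$ be a Gaussian space-time white noise, and let $\mu$ be an independent Poisson random measure on $[0,\infty)\times\R\times\R$ with intensity $\nu=\d t\,\d x\,\lambda(\d z)$. Set $\tilde\mu=\mu-\nu$ and fix $\rho\ge0$. By symmetry the noise has no drift:
\[
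\Lambda(\d t,\d x)=\rho W(\d t,\d x)+\int_\R z\,\tilde\mu(\d t,\d x,\d z).
\]
For a bounded Borel function $u_0$ and a predictable field $Y$, define
\[
Qu_0(t,x)=\int_\R q_t(x-y)u_0(y)\,\d y,\qquad
\Phi(Y)(t,x)=\int_{[0,t)\times\R}q_{t-s}(x-y)Y(s,y)\,\Lambda(\d s,\d y).
\]
As usual, $\Phi(Y)$ is taken in a predictable version (see \cite{C17}), and modifications are identified. Given a Lipschitz function $\sigma$, a \emph{mild solution} is a predictable field $X$ on $(0,\infty)\times\R$ such that
\begin{equation}\label{eq:mild}
X=Qu_0+\Phi(\sigma(X)).
\end{equation}
Throughout, $X$ is the mild solution given by Picard iteration, as in \cite{SW25}; its construction is included in Section \ref{sec:exist}. We write $\|\cdot\|_p$ for the norm of $L^p(P)$. The constant $C$ may change from line to line.

\subsection{Lyapunov exponents and growth indices}
The Lyapunov exponents of order $p$ are
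\[
\overline\gamma(p)=\limsup_{t\to\infty}\frac1t\sup_{x\in\R}\log E[|X(t,x)|^p],\qquad
\underline\gamma(p)=\liminf_{t\to\infty}\frac1t\inf_{x\in\R}\log E[|X(t,x)|^p].
\]
With
\[
F_p(\eta)=\limsup_{t\to\infty}\frac1t\sup_{|x|\ge e^{\eta t}}\log E[|X(t,x)|^p],
\]
the growth indices of exponential type are
\[
\overline\lambda(p)=\inf\{\eta>0:F_p(\eta)<0\},\qquad \underline\lambda(p)=\sup\{\eta>0:F_p(\eta)>0\}.
\]
Clearly $\underline\gamma(p)\le\overline\gamma(p)$. Since $F_p$ is nonincreasing, also $\underline\lambda(p)\le\overline\lambda(p)$.

\begin{thm}\label{thm:main}
Assume that $L_0:=\inf_{a\ne0}|\sigma(a)|/|a|>0$. Let $p\in(1,1+\alpha)$ satisfy
\begin{equation}\label{eq:tail}
\int_{|z|>1}|z|^p\,\lambda(\d z)<\infty.
\end{equation}
\begin{itemize}
\item[{\rm(i)}] If $\inf_{x\in\R}u_0(x)>0$, then $0<\underline\gamma(p)\le\overline\gamma(p)<\infty$.
\item[{\rm(ii)}] If $\sigma(0)=0$, if $0\le u_0(x)\le C_0(1+|x|)^{-c}$ for some $C_0>0$ and $c\in(0,\alpha)$, and if $\{u_0>0\}$ has positive Lebesgue measure, then $0<\underline\lambda(p)\le\overline\lambda(p)<\infty$.
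\end{itemize}
If \eqref{eq:tail} fails, then in both cases $E[|X(t,x)|^p]=\infty$ for all $t>0$ and $x\in\R$.
\end{thm}

Part (i), and part (ii) for $p\ge2$, constitute \cite[Theorem 1.1]{SW25}. Condition \eqref{eq:tail} is implicit there: the letter $p$ is used both in \eqref{eq:p0} and in the conclusions, and the upper bounds are proved using $m_p<\infty$. By the last assertion, nothing is lost by making it explicit. Without \eqref{eq:tail} the lower bounds are trivially true and the upper bounds are false. For $p\in(1,2)$, the positivity of $\underline\lambda(p)$ is left open in \cite{SW25}, where a subexponential substitute is obtained (\cite[Proposition 5.1]{SW25}).

We now compare the proof with earlier ones.
\begin{itemize}
\item[(i)] The two lower bounds have separate proofs in \cite{SW25}. The first uses renewal theory, after \cite{CK19}. The second, after \cite{CD15}, estimates all convolution powers of $q^p$ by means of Bessel and Mittag-Leffler functions. Here both come from the following computation. A box of width $R$ and duration $R^\alpha$ contains about $R^{1+\alpha}$ jumps of the noise, and each enters the solution with a weight of about $1/R$. We therefore expect the box to multiply the $L^p$-norm by $R^{(1+\alpha)/2}/R=R^{(\alpha-1)/2}$. We prove this, fix $R$ so that the factor is at least $2$, and iterate. Restriction to regions where the kernel is bounded below is a known device (see \cite{CK19,FLO17}). That exponential growth and a polynomial tail produce an exponential front is familiar from \cite{CD15} and from Fisher--KPP equations \cite{CR13}.

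\item[(ii)] The square root above is justified by Lemma \ref{lem:dual}. For $p\le2$ this is essentially \cite[Lemma 3.4]{CK19}, which is proved there by decoupling and moment estimates for Poisson variables, and is quoted in \cite{SW25}. We derive it in a few lines from the standard \emph{upper} bound for Poisson integrals. Passing from upper to lower bounds by duality is classical; for Poisson integrals see \cite{D14}.

\item[(iii)] The upper bounds use the weighted contraction argument of \cite{FK09,CK12,CK19}, with the weight of \cite{SW25}. We only shorten it, by using scaling in place of explicit integration.
\end{itemize}

Section \ref{sec:exist} constructs the solution. Sections \ref{sec:lyap} and \ref{sec:growth} prove parts (i) and (ii) of Theorem \ref{thm:main}. The Appendix is needed only for noises with both $\rho>0$ and $m_2=\infty$. These are excluded from the existence theorem \cite[Theorem 2.1]{SW25}, but not from the wording of \cite[Theorem 1.1]{SW25}.

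\section{Existence and uniqueness of mild solutions}\label{sec:exist}

We use two standard maximal inequalities. For $r\ge1$ and predictable $F$ and $H$,
\begin{align}
\Big\|\sup_t\Big|\int_{[0,t]\times\R}F\,\d W\Big|\Big\|_r
&\le C_r\Big\|\Big(\int |F|^2\,\d s\,\d y\Big)^{1/2}\Big\|_r,\label{eq:BDG}\\
\Big\|\sup_t\Big|\int_{[0,t]\times\R\times\R}H\,\d\tilde\mu\Big|\Big\|_r
&\le C_r\Big(\int\|H\|_r^r\,\d\nu\Big)^{1/r}+C_r{\bf 1}_{\{r>2\}}\Big(\int\|H\|_r^2\,\d\nu\Big)^{1/2}.\label{eq:BJ}
\end{align}
The first is the Burkholder--Davis--Gundy inequality \cite{MR16}. For $r\ge2$, Minkowski's inequality bounds its right side by $C_r(\int\|F\|_r^2\,\d s\,\d y)^{1/2}$. The second is the Bichteler--Jacod--Kunita inequality \cite[Theorem 1]{MR14}, combined with Minkowski's inequality. Both also hold for integrands with values in a separable Hilbert space.

\begin{thm}\label{thm:exist}
Let $r\in[1,1+\alpha)$ with $m_r<\infty$, and let $c\in[0,\alpha)$. If $c>0$, assume that $\sigma(0)=0$ and that $(1+|x|)^cu_0(x)$ is bounded. Then the Picard iterates of \eqref{eq:mild}, started from $Qu_0$, converge in $L^r(P)$ at every point to a mild solution $X$, and for some $\beta>0$,
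\begin{equation}\label{eq:upper}
\|X(t,x)\|_r\le Ce^{\beta t}(1+|x|)^{-c},\quad t>0,\ x\in\R.
\end{equation}
Moreover, for each $(t,x)$ the process
\begin{equation}\label{eq:mart}
M_\tau=Qu_0(t,x)+\int_{[0,\tau]\times\R}q_{t-s}(x-y)\sigma(X(s,y))\,\Lambda(\d s,\d y),\quad 0\le\tau\le t,
\end{equation}
is a martingale with $M_t=X(t,x)$.
\end{thm}

By \eqref{eq:p0}, the choice $(r,c)=(p_0,0)$ is always allowed. The iterates do not depend on $(r,c)$, so every allowed choice gives the same $X$.

\begin{proof}
Suppose that $r\ge2$ or $\rho=0$. The remaining case needs only a different norm, which is given in the Appendix. For $\beta\ge1$ put
\[
w(t,x)=e^{-\beta t}(1+|x|)^c,\qquad k(t,x)=w(t,x)q_t(x),\qquad N(Y)=\sup_{t,x}w(t,x)\|Y(t,x)\|_r.
\]
By \eqref{eq:heat} and the substitution $x=t^{1/\alpha}y$,
\begin{equation}\label{eq:scale}
\int_\R(1+|x|)^bq_t(x)^\ell\,\d x\le C(1+t^{1/\alpha})^b\,t^{-(\ell-1)/\alpha}
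\quad\text{if } 0\le b<\ell(1+\alpha)-1.
\end{equation}
Take $b=c\ell$. Dominated convergence shows that, for every $\ell\in[1,1+\alpha)$, the norm $\|k\|_{L^\ell}$ on $(0,\infty)\times\R$ tends to $0$ as $\beta\to\infty$. Next,
\begin{equation}\label{eq:submult}
w(t,x)\,q_{t-s}(x-y)\le k(t-s,x-y)\,w(s,y),
\end{equation}
and $m_2<\infty$ if $r\ge2$. Hence \eqref{eq:BDG} and \eqref{eq:BJ} give
\begin{equation}\label{eq:contract}
N(\Phi(Y))\le\varepsilon(\beta)N(Y),\qquad \varepsilon(\beta)\to0\ \text{ as }\beta\to\infty,
\end{equation}
with $\varepsilon(\beta)=C(\|k\|_{L^r}+\|k\|_{L^2})$.

The function $w\,Qu_0$ is bounded, by \eqref{eq:submult} with $s=0$ and \eqref{eq:scale} with $\ell=1$. So is $w\,\sigma(0)$. Thus, for large $\beta$, the map $Y\mapsto Qu_0+\Phi(\sigma(Y))$ is a contraction of the Banach space of predictable fields with $N(Y)<\infty$. Its fixed point $X$ is the unique mild solution in this space, and it satisfies \eqref{eq:upper}. Since \eqref{eq:BDG} and \eqref{eq:BJ} are maximal inequalities, the same estimate gives $\sup_\tau|M_\tau|\in L^r(P)$. So $M$ is a martingale.
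\end{proof}

\section{Lyapunov exponents of order $p$}\label{sec:lyap}

\subsection{Upper bounds}\label{sec:lyap-upper}
Let $p\in(1,1+\alpha)$ satisfy \eqref{eq:tail}, and put $r=p\vee p_0$. Then $m_r<\infty$, by \eqref{eq:p0} and \eqref{eq:tail}. Since $\|\cdot\|_p\le\|\cdot\|_r$, the bound \eqref{eq:upper} with $c=0$ gives $\overline\gamma(p)\le p\beta<\infty$.

\subsection{Lower bounds}
The next proposition yields both lower bounds in Theorem \ref{thm:main}.

\begin{prop}\label{prop:lower}
Let $p>1$, $L_0>0$ and $u_0\ge0$. There is $T\ge1$ such that for all $t\ge T$ and $x\in\R$,
\begin{equation}\label{eq:lower}
\|X(t,x)\|_p\ge 2^{(t-3T)/(2T)}J(t,x),
\end{equation}
where $J(t,x)=\inf\{Qu_0(s,y): T\le s\le3T,\ |y-x|\le t\}$.
\end{prop}

We first bound the jumps of a martingale in terms of its final value.

\begin{lem}\label{lem:dual}
Let $p>1$. Let $(M_\tau)_{0\le \tau\le t}$ be a martingale which is the sum of a continuous local martingale and the integral of a predictable function $H$ against $\tilde\mu$. Then for every Borel set $A\subset[0,t]\times\R\times\R$ with $n:=1\vee\nu(A)<\infty$,
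\[
\int_AE[|H|^p]\,\d\nu\le C_p\,n^{(1-p/2)_+}E[|M_t|^p].
\]
\end{lem}

\begin{proof}
We may assume that $M_t\in L^p(P)$. Let $p'=p/(p-1)$, fix $j\ge1$, and put
\[
G={\bf 1}_A\,{\rm sgn}(H)(|H|\wedge j)^{p-1},\qquad
K_\tau=\int_{[0,\tau]\times\R\times\R}G\,\d\tilde\mu,\qquad
S=\int_AE[(|H|\wedge j)^p]\,\d\nu<\infty.
\]
Then $\int\|G\|_{p'}^{p'}\,\d\nu=S$. If $p'>2$, H\"older's inequality on $A$ gives $(\int\|G\|_{p'}^2\,\d\nu)^{1/2}\le n^{1/p-1/2}S^{1/p'}$. So for every $p>1$, \eqref{eq:BJ} yields
\[
\|K_t\|_{p'}\le C_p\,n^{(1/p-1/2)_+}S^{1/p'}.
\]
The covariation $[M,K]$ is the integral of $HG\ge0$ against $\mu$, and $MK-[M,K]$ is a local martingale starting from $0$. At each stopping time $\tau\le t$ of a localizing sequence,
\[
E\big[[M,K]_\tau\big]=E[M_\tau K_\tau]\le\|M_t\|_p\|K_t\|_{p'}.
\]
By monotone convergence,
\[
S\le E\int HG\,\d\nu=E\big[[M,K]_t\big]\le C_p\,n^{(1/p-1/2)_+}S^{1/p'}\|M_t\|_p.
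\]
Thus $S^{1/p}\le C_p\,n^{(1/p-1/2)_+}\|M_t\|_p$. Let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:lower}}]
Since $\|\cdot\|_p$ increases with $p$, we may assume that $p\le2$. Write $f(t,x)=\|X(t,x)\|_p\in[0,\infty]$. Because \eqref{eq:mart} is a martingale,
\begin{equation}\label{eq:mean}
f(t,x)\ge E[X(t,x)]=Qu_0(t,x).
\end{equation}

(1) \emph{One box doubles the norm.} Fix $\delta>0$ with $\lambda_\delta:=\lambda(\{|z|>\delta\})\in(0,\infty)$. Let $R\ge1$ be so large that $2\lambda_\delta R^{1+\alpha}\ge1$, and put $T=R^\alpha$. For $t>2T$ and $x\in\R$, let
\[
D=[t-2T,t-T]\times[x-R,x+R],\qquad A=D\times\{|z|>\delta\}.
\]
Then $\nu(A)=2\lambda_\delta R^{1+\alpha}\ge1$. By \eqref{eq:heat}, $q_{t-s}(x-y)\ge c_1/R$ for $(s,y)\in D$, with $c_1>0$ depending only on $\alpha$. The jump integrand of \eqref{eq:mart} is
\begin{equation}\label{eq:H}
H(s,y,z)=q_{t-s}(x-y)\,\sigma(X(s,y))\,z,
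\end{equation}
so $\|H\|_p\ge c_1\delta L_0R^{-1}\inf_Df$ on $A$. Lemma \ref{lem:dual} now gives
\[
f(t,x)\ge C_p^{-1/p}\,\nu(A)^{1/2}\,c_1\delta L_0R^{-1}\inf_Df=c_2R^{(\alpha-1)/2}\inf_Df,
\]
where $c_2>0$ does not depend on $R$, $t$ or $x$. As $\alpha>1$, we can fix $R$ such that
\begin{equation}\label{eq:double}
f(t,x)\ge2\inf_Df,\quad t>2T,\ x\in\R.
\end{equation}

(2) \emph{Iteration.} For $t\in[T,3T]$, \eqref{eq:lower} follows from \eqref{eq:mean}. Suppose that it holds for times in $[T,nT]$, where $n\ge3$, and let $t\in(nT,(n+1)T]$. Every $(s,y)\in D$ has $s\in[T,nT]$ and $|y-x|\le R\le T\le t-s$. The latter implies $J(s,y)\ge J(t,x)$. Since $s\ge t-2T$, \eqref{eq:double} yields
\[
f(t,x)\ge2\cdot2^{(t-5T)/(2T)}J(t,x)=2^{(t-3T)/(2T)}J(t,x).
\]
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}(i)}]
Here $J\ge\inf u_0>0$, so Proposition \ref{prop:lower} gives $\underline\gamma(p)\ge p(\log2)/(2T)>0$. The upper bound was shown in Section \ref{sec:lyap-upper}.
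\end{proof}

\section{Growth indices of exponential type}\label{sec:growth}

\subsection{Upper bounds}
Under the assumptions of Theorem \ref{thm:main}(ii), we can use \eqref{eq:upper} with $r=p\vee p_0$ and the given $c>0$. It gives $F_p(\eta)\le p(\beta-c\eta)$, and so $\overline\lambda(p)\le\beta/c<\infty$.

\subsection{Lower bounds}
\begin{proof}[Proof of Theorem {\rm\ref{thm:main}(ii)}]
Only the positivity of $\underline\lambda(p)$ remains. Take $T$ from Proposition \ref{prop:lower}, and put $\beta_1=(\log2)/(2T)$. Choose a bounded interval on which $u_0$ has positive integral. Integrating \eqref{eq:heat} against $u_0$ over this interval, we find $c_3>0$ such that
\[
Qu_0(s,y)\ge c_3(1+|y|)^{-1-\alpha},\quad s\in[T,3T],\ y\in\R.
\]
Hence \eqref{eq:lower} gives
\[
\|X(t,x)\|_p\ge 2^{-3/2}c_3\,e^{\beta_1t}(1+t+|x|)^{-1-\alpha},\quad t\ge T,\ x\in\R.
\]
Taking $x=e^{\eta t}$, we get $F_p(\eta)\ge p(\beta_1-(1+\alpha)\eta)$. Therefore $\underline\lambda(p)\ge\beta_1/(1+\alpha)>0$.
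\end{proof}

\begin{proof}[Proof of the last assertion of Theorem {\rm\ref{thm:main}}]
In both cases $Qu_0>0$ everywhere. Let $H$ be as in \eqref{eq:H}, and let $A=(0,t)\times[0,1]\times\{|z|>1\}$, which has finite measure. By \eqref{eq:mean},
\[
\int_AE[|H|^p]\,\d\nu\ge L_0^p\int_{|z|>1}|z|^p\,\lambda(\d z)\int_0^t\!\int_0^1q_{t-s}(x-y)^p\,Qu_0(s,y)^p\,\d y\,\d s.
\]
If \eqref{eq:tail} fails, this is infinite, and then so is $E[|X(t,x)|^p]$ by Lemma \ref{lem:dual}.
\end{proof}

\section{Appendix}

We prove Theorem \ref{thm:exist} when $\rho>0$ and $1\le r<2$. (If $m_2<\infty$, the case $r=2$ already covers this.) The right side of \eqref{eq:BDG} is now an $L^r(P)$-norm of a square average, so we build such averages into $N$.

Keep $w$ and $k$ as in Section \ref{sec:exist}. Let $\mathcal S=[0,\infty)\times\R$, and let $\star$ denote space-time convolution, with all functions extended by zero to times $t\le0$. Put
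\[
v(t,x)=e^t(1+|x|)^{1+\alpha-c},\qquad \theta^2=2\int_{\mathcal S}k^2v,\qquad
\pi=\sum_{n=0}^\infty\theta^{-2n}(k^2)^{\star n},\qquad h=\pi\star k^2,
\]
where the term $n=0$ of the measure $\pi$ is the unit mass at the origin. By \eqref{eq:scale} with $\ell=2$ and $b=1+\alpha+c$, we have $\theta\to0$ as $\beta\to\infty$. Since $v\ge1$ and $v(\xi+\zeta)\le v(\xi)v(\zeta)$ on $\mathcal S$, we have $\pi(\mathcal S)\le\int v\,\d\pi\le2$ and $\int hv\le\theta^2$. Also $1/v$ is integrable on $\mathcal S$. The definition of $\pi$ and H\"older's inequality thus give
\begin{equation}\label{eq:h}
h(\zeta)\,\d\zeta\le\theta^2\pi(\d\zeta),\qquad
\int_{\mathcal S}h^{r/2}\le\Big(\int_{\mathcal S}hv\Big)^{r/2}\Big(\int_{\mathcal S}v^{-r/(2-r)}\Big)^{1-r/2}\le C\theta^r.
\end{equation}

Now define
\[
N(Y)=\sup_{\xi\in\mathcal S}\Big\|\big(\pi\star(wY)^2\big)(\xi)^{1/2}\Big\|_r.
\]
This norm is monotone in $|Y|$. It dominates $\sup w\|Y\|_r$, because of the atom of $\pi$, and it is finite for deterministic $Y$ with $wY$ bounded. It is complete, since $N(\sum|Y_n|)\le\sum N(Y_n)$. So the proof of Theorem \ref{thm:exist} applies as soon as we verify \eqref{eq:contract}.

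Fix $\xi\in\mathcal S$, and write $q(t,x)=q_t(x)$. For $\eta\in\mathcal S$, define $g_\eta\in L^2(\pi)$ by $g_\eta(\zeta)=w(\xi-\zeta)\,q(\xi-\zeta-\eta)$. By \eqref{eq:submult},
\[
\|g_\eta\|_{L^2(\pi)}^2\le w(\eta)^2h(\xi-\eta).
\]
The $L^2(\pi)$-valued versions of \eqref{eq:BDG} and \eqref{eq:BJ}, followed by \eqref{eq:h}, give
\begin{align*}
E\Big[\Big\|\int g_\eta Y(\eta)\,\Lambda(\d\eta)\Big\|_{L^2(\pi)}^r\Big]
&\le C\rho^rE\Big[\big(h\star(wY)^2\big)(\xi)^{r/2}\Big]
+Cm_r\int_{\mathcal S}h(\xi-\eta)^{r/2}\|(wY)(\eta)\|_r^r\,\d\eta\\
&\le C\theta^rN(Y)^r.
\end{align*}
The same bound holds with a supremum over the upper limit of the time integration. Its coordinate at the atom $\zeta=0$ shows that $\Phi(Y)(\xi)$ is well defined and is the final value of a martingale. Testing against bounded functions of $\zeta$ and using the stochastic Fubini theorem, we see that the $L^2(\pi)$-valued integral is the function $\zeta\mapsto(w\Phi(Y))(\xi-\zeta)$. Taking the supremum over $\xi$, we obtain \eqref{eq:contract} with $\varepsilon(\beta)=C\theta$. \qed

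\begin{thebibliography}{99}

\bibitem{BCL23} Q. Berger, C. Chong and H. Lacoin, The stochastic heat equation with multiplicative L\'evy noise: existence, moments, and intermittency, \emph{Comm. Math. Phys.} {\bf 402} (2023), 2215--2299.

\bibitem{BG60} R. M. Blumenthal and R. K. Getoor, Some theorems on stable processes, \emph{Trans. Amer. Math. Soc.} {\bf 95} (1960), 263--273.

\bibitem{CR13} X. Cabr\'e and J.-M. Roquejoffre, The influence of fractional diffusion in Fisher-KPP equations, \emph{Comm. Math. Phys.} {\bf 320} (2013), 679--722.

\bibitem{CD15} L. Chen and R. C. Dalang, Moments, intermittency and growth indices for the nonlinear fractional stochastic heat equation, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} {\bf 3} (2015), 360--397.

\bibitem{C17} C. Chong, L\'evy-driven Volterra equations in space and time, \emph{J. Theoret. Probab.} {\bf 30} (2017), 1014--1058.

\bibitem{CK19} C. Chong and P. Kevei, Intermittency for the stochastic heat equation with L\'evy noise, \emph{Ann. Probab.} {\bf 47} (2019), 1911--1948.

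\bibitem{CK12} D. Conus and D. Khoshnevisan, On the existence and position of the farthest peaks of a family of stochastic heat and wave equations, \emph{Probab. Theory Related Fields} {\bf 152} (2012), 681--701.

\bibitem{D14} S. Dirksen, It\^o isomorphisms for $L^p$-valued Poisson stochastic integrals, \emph{Ann. Probab.} {\bf 42} (2014), 2595--2643.

\bibitem{FK09} M. Foondun and D. Khoshnevisan, Intermittence and nonlinear parabolic stochastic partial differential equations, \emph{Electron. J. Probab.} {\bf 14} (2009), 548--568.

\bibitem{FLO17} M. Foondun, W. Liu and M. Omaba, Moment bounds for a class of fractional stochastic heat equations, \emph{Ann. Probab.} {\bf 45} (2017), 2131--2153.

\bibitem{MR14} C. Marinelli and M. R\"ockner, On maximal inequalities for purely discontinuous martingales in infinite dimensions, in \emph{S\'eminaire de Probabilit\'es XLVI}, Lecture Notes in Math. {\bf 2123}, Springer, 2014, 293--315.

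\bibitem{MR16} C. Marinelli and M. R\"ockner, On the maximal inequalities of Burkholder, Davis and Gundy, \emph{Expo. Math.} {\bf 34} (2016), 1--26.

\bibitem{SW25} Y. Shiozawa and J. Wang, Lyapunov exponents and growth indices for fractional stochastic heat equations with space-time L\'evy white noise, arXiv:2509.23534 (2025).

\end{thebibliography}

\end{document}
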